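\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\title[Natural and conformally invariant quantizations]{Natural and conformally invariant quantizations of arbitrary symbols: the complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\S}{\mathcal{S}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\euler}{\mathcal{E}}
\newcommand{\Cf}{C^\flat}
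\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{abstract}
A natural and conformally invariant quantization turns symbols into differential operators, in all orders, using only a pseudo-conformal structure. Mathonet and Radoux proved that it exists for operators between arbitrary tensor bundles, under a non-criticality hypothesis.

We replace this hypothesis by an explicit necessary and sufficient condition, valid for all pairs of irreducible tensor or spinor bundles, in every dimension $n\geq3$ and every signature. The quantization exists unless the shift of weights lies in one arithmetic progression, or in one of two if $n$ is odd. On these progressions it exists exactly for six families of pairs, which we list.

In particular, the operators from an irreducible bundle to itself can be quantized only for densities, weighted spinors and forms of middle degree.
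\end{abstract}
\maketitle

\section{Introduction}
Let $\D(M)$ be the space of linear differential operators between two natural vector bundles over a manifold $M$. It is filtered by the order, and the associated graded space $\S(M)$ is the space of symbols. A quantization is a linear bijection from $\S(M)$ to $\D(M)$ that inverts the principal symbol map in each degree. Any pseudo-Riemannian metric provides one. We ask when a quantization can be built from the conformal class of the metric alone.

Over flat space, this amounts to equivariance under $so(p+1,q+1)$. C.~Duval, P.~Lecomte and V.~Ovsienko \cite{DLO} treated operators between densities by diagonalizing a Casimir operator, and obtained a quantization for generic weights. The problem over curved manifolds was formulated by Lecomte in \cite{Leconj}.

In \cite{MR}, P.~Mathonet and F.~Radoux used the normal Cartan connection to construct a natural and conformally invariant quantization for arbitrary tensor bundles. They assume that the pair of bundles is not \emph{critical}, that is, that certain eigenvalues of a Casimir-like operator are distinct. A.~\v{C}ap and J.~\v{S}ilhan \cite{CS} gave another construction, for all AHS-structures, which excludes finitely many shifts in each order. J.~Kroeske \cite{Kro} constructed invariant pairings on parabolic geometries, again away from excluded weights. All these conditions are only sufficient.

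Sharper results are known for densities. \v{S}ilhan \cite{Sil} reduced the set of excluded shifts over curved manifolds, and J.-P.~Michel \cite{Mic} determined the weights for which a quantization exists over flat space. For general bundles, Michel showed that the flat quantization exists and is unique exactly when no invariant operator lowers the degree of symbols. He left open the determination of the other pairs of bundles that admit a quantization.

In the present paper, we determine all the pairs of irreducible bundles that admit a natural and conformally invariant quantization in all orders. The answer, Theorem \ref{main}, is read directly from the highest weights: the pair must be either non-resonant or exceptional, in the sense of Definitions \ref{res} and \ref{exc} below. The same list answers the question over flat space. For flat space and densities, it can also be extracted from \cite{Mic}.

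The main step is a reduction to an $sl(2)$-problem on a null line, which we solve in closed form. It leaves a few families of candidates, which are then tested with the Casimir operator of \cite{DLO,MR}. To pass to curved manifolds we use the semi-holonomic Verma modules of M.~Eastwood and J.~Slov\'ak \cite{ES}. We show that, for the pairs in question, an obstruction would produce a finite-dimensional quotient of a module that has none.

\section{Problem setting}
Throughout, $n=p+q\geq3$, $m=\lfloor n/2\rfloor$ and $\N=\{0,1,\dots\}$. Lie algebras and representations are complexified unless otherwise stated.

\subsection{Irreducible bundles}
An irreducible representation $V$ of $\g_0=co(n)$ is given by a highest weight $\alpha=(\alpha_1,\dots,\alpha_m)$ of $so(n)$ and a conformal weight $w$, which we take real. The $\alpha_i$ are all integers or all half-integers. Our normalization is that vector fields have weight $1$, $k$-forms have weight $-k$ and $\lambda$-densities have weight $-n\lambda$. We write $V^\dagger$ for the tensor product of $V^*$ with the $1$-densities. Its weight is $-n-w$.

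We fix two such representations, $V_1$ with data $(w_1,\alpha)$ and $V_2$ with data $(w_2,\beta)$, and we set
\[\delta=w_1-w_2,\qquad \nu_i=w_i+\tfrac n2,\qquad \ell_1=\alpha_1+\nu_1,\qquad \ell_2=\beta_1-\nu_2.\]
Thus $\ell_1+\ell_2=\delta+\alpha_1+\beta_1$. The symbols of degree $k$ of operators from $V_1(M)$ to $V_2(M)$ are the sections of the bundle associated to
\[S^k_{V_1,V_2}=S^k\C^n\otimes\Hom(V_1,V_2),\]
whose weight is $k-\delta$. The \emph{transposed} pair of $(V_1,V_2)$ is $(V_2^\dagger,V_1^\dagger)$. Transposition preserves $\delta$ and exchanges $\ell_1$ and $\ell_2$.

\subsection{Natural and flat quantizations}
As in \cite{Leconj,MR}, a \emph{natural and conformally invariant quantization} is a family of quantizations $Q_M(g)$, one for each manifold with a metric of signature $(p,q)$, that commutes with pull-back by local diffeomorphisms and depends only on the conformal class of $g$. For the moment, the structure group is reduced to the identity component of $CO(p,q)$, and lifted to the spin group if $V_1$ or $V_2$ is spinorial. The full group $CO(p,q)$ is restored in Corollary \ref{real}.

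Let $\S=\bigoplus\S^k$ and $\D=\bigcup\D^k$ be the symbols and the operators with polynomial coefficients over $\R^{p,q}$. They are modules over the conformal algebra $\g=so(n+2)$. A \emph{flat quantization} is a $\g$-equivariant quantization $Q:\S\to\D$.

A natural and conformally invariant quantization induces a flat one. Indeed, over $\R^{p,q}$ the coefficients of $Q(S)$ depend linearly and locally on $S\in\Gamma(S^k_{V_1,V_2})$. By Peetre's theorem and translation invariance, they are obtained from $S$ by differential operators with constant coefficients. It remains to differentiate the invariance under local conformal flows.

By taking formal adjoints, we see that the existence of either kind of quantization is invariant under transposition.

\subsection{Resonant and exceptional pairs}
\begin{defi}\label{res}
The pair $(V_1,V_2)$ is \emph{resonant} if
\begin{itemize}
\item[(R1)] $\ell_1+\ell_2\in\{2,3,4,\dots\}$, or
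\item[(R2)] $n$ is odd, $\ell_1+\ell_2\in\frac12+\Z$ and $\delta>\frac n2$.
\end{itemize}
\end{defi}
We say that $\alpha$ is \emph{of massless type} if $\alpha_1\leq\frac12$, or if $n$ is even and $|\alpha_m|=\alpha_1$. These are the spins of the free massless conformal fields \cite{Sie,AL}.
\begin{defi}\label{exc}
The pair $(V_1,V_2)$ is \emph{exceptional} if this pair or its transposed pair belongs to the following list, in which $l$ is a positive integer.
\begin{itemize}
\item[(E1)] $\alpha$ and $\beta$ are of massless type and $\ell_1=\ell_2=1$.
\item[(E2)] $\alpha=0$, $\beta_1\leq\frac12$, $\ell_1=l$ and $\ell_2\in\{l,l+1\}$, with $\delta<n$ if $n$ is odd and $\delta\leq\frac n2$ if $n$ is even.
\item[(E3)] $\alpha=0$, $\beta_1=1$, $\ell_1=l$ and $\ell_2=l+1$, where the number $k$ of non-zero entries of $\beta$ satisfies $k>2l$, or else $k=l=1$ and $n\geq4$.
\item[(E4)] $n\geq6$ is even, $\alpha=0$, $|\beta_m|=\beta_1>1$, $\ell_1=1$ and $\ell_2=2$.
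\item[(E5)] $n=4$, $\alpha=\beta=0$, $w_1=0$ and $w_2=-3$.
\item[(E6)] $n$ is odd, $\nu_2+\beta_1\in\Z$, and $(\alpha_1,w_1,\nu_2)$ is one of
\[(0,0,-1),\quad(0,1,-1),\quad(0,0,-\tfrac12),\quad(\tfrac12,\tfrac12,-\tfrac12).\]
\end{itemize}
\end{defi}
The pairs (E1)--(E5) satisfy (R1), and the pairs (E6) satisfy (R2). We shall prove that a quantization exists if and only if the pair is non-resonant or exceptional.

\section{Conformal algebra and generalized Verma modules}
\subsection{The flat model}
Let $\langle\,,\rangle$ be the bilinear form of $\C^n$. For $b,b'\in\C^n$, let $\rho(b,b')$ be the element $y\mapsto\langle b',y\rangle b-\langle b,y\rangle b'$ of $so(n)$, and also its action on any representation. The algebra $\g=\g_{-1}\oplus\g_0\oplus\g_1$ acts on the space $\Pol(V)$ of $V$-valued polynomials by
\begin{gather*}
\partial_b\in\g_{-1},\qquad \euler=E_x-w\in\g_0,\qquad \langle b',x\rangle\partial_b-\langle b,x\rangle\partial_{b'}-\rho(b,b')\in\g_0,\\
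K_b=2\langle b,x\rangle(E_x-w)-|x|^2\partial_b+2\rho(b,x)\in\g_1,
\end{gather*}
where $E_x$ is the Euler operator. We set $\h=\g_0\oplus\g_1$.

Weights are written in the usual basis $\eps_0,\dots,\eps_m$, the $\eps_0$-coordinate being the eigenvalue of $-\euler$. The positive root vectors are the translations and the positive root vectors of $so(n)$. We label $V$ by its shifted highest weight
\[c=(y_0\,|\,y_1,\dots,y_m),\qquad y_0=w+\tfrac n2,\qquad y_i=\alpha_i+\tfrac n2-i.\]
In what follows, $c$ always denotes the label of such a representation. It is \emph{integral} if $y_0-y_1\in\Z$ and \emph{half-integral} if $y_0-y_1\in\frac12+\Z$. When $n$ is odd, an integral $c$ is \emph{singular} if $|y_0|\in\{0,y_1,\dots,y_m\}$. The Casimir operator of $so(n)$ acts on $V$ by $\kappa(\alpha)=\sum\alpha_i(\alpha_i+n-2i)$.

Choose null vectors $a_\pm$ of weights $\pm\eps_1$ with $\langle a_+,a_-\rangle=1$, and an orthonormal basis $e_1,\dots,e_{n-2}$ of their orthogonal complement. Set
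\[H=\rho(a_+,a_-),\qquad Y_i=\rho(a_+,e_i),\qquad Z=\sum_iY_i^2.\]
The $Y_i$ commute and $[H,Y_i]=Y_i$. The eigenvalues of $H$ on $V$ are $-\alpha_1,1-\alpha_1,\dots,\alpha_1$. Consider a vector that is killed by the $Y_i$, has $H$-eigenvalue $\mu$, and transforms under $so(n-2)$ as an element of $\Lambda^k\C^{n-2}$. It is an eigenvector of the Casimir operator of $so(n)$, with eigenvalue
\begin{equation}\label{hook}\mu(\mu+n-2)+k(n-2-k).\end{equation}

The first part of the next lemma is a form of the known characterization of massless spins \cite{Sie,AL}.
\begin{lem}\label{Z}
The operator $Z$ vanishes on $V$ if and only if $\alpha$ is of massless type. Otherwise it is non-zero on the lowest eigenspace of $H$, and also on the next one if $\alpha_1>1$.
\end{lem}
\begin{proof}
The lowest eigenspace generates $V$ under the $Y_i$, which commute with $Z$. So $Z=0$ if and only if $Z$ vanishes on this eigenspace. Let $v$ belong to it, and set $Y_j^-=\rho(a_-,e_j)$ and $\rho_{ji}=\rho(e_j,e_i)$. From $Y_j^-v=0$ and $[Y_j^-,Y_i]=\delta_{ij}H-\rho_{ji}$ we get
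\[Y_j^-Zv=(4-n-2\alpha_1)Y_jv-2\sum_iY_i\rho_{ji}v,\]
and then
\[\sum_j(Y_j^-)^2Zv=\Big((n-2)\alpha_1(2\alpha_1+n-4)-4\sum_{i\geq2}\alpha_i(\alpha_i+n-2i)\Big)v.\]
The operator $\sum(Y_j^-)^2$ is the adjoint of $Z$ for a Hermitian product invariant under the compact form. Hence $Z=0$ if and only if the scalar above is zero. For given $\alpha_1$, this scalar is minimal exactly when all the $|\alpha_i|$ equal $\alpha_1$. The minimum is $0$ for $n$ even and $\alpha_1(2\alpha_1-1)$ for $n$ odd. This proves the first claim.

If $Z$ vanishes on the second eigenspace, then $Zv$ is killed by all the $Y_i$, so it lies in the highest eigenspace. If $Zv\neq0$, this gives $2-\alpha_1=\alpha_1$.
\end{proof}

\subsection{Generalized Verma modules}
We refer to \cite{Hum} for the general theory. Let $\O$ be the category of $\g$-modules that are direct sums of finite-dimensional irreducible $\g_0$-modules, and on which $\euler$ has finite-dimensional eigenspaces and a spectrum contained in finitely many sets $\lambda+\N$. It contains $\Pol(V)$, $\S^k$ and $\D^k$. It also contains
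\[\M(c)=U(\g)\otimes_{U(\g_{-1}\oplus\g_0)}V\cong S(\g_1)\otimes V\]
and its simple quotient $L(c)$. We denote the contragredient duality by $X\mapsto X^\vee$. Then $\Pol(V)=\M(c)^\vee$, and $\mathrm{Ext}^1_\O(\M(c),\M(c')^\vee)=0$ for all $c,c'$.

Two labels are \emph{linked} if they are conjugate under the Weyl group and differ by an element of the root lattice. Every module of $\O$ is the direct sum of its components in the various linkage classes, and each component has finite length.

For odd $n$ we need the following known description of $\M(c)$; see \cite[Section 4]{STV}.
\begin{prop}\label{odd}
Let $n$ be odd. Then $\M(c)$ has length at most two. It is simple except possibly in the following cases.
\begin{enumerate}
\item $c$ is half-integral and $y_0>0$. The maximal submodule is then isomorphic to $\M(-y_0\,|\,y_1,\dots,y_m)$, and it begins in degree $2y_0$.
\item $c$ is integral and $y_0>y_1$. Then $L(c)$ is finite-dimensional, and the maximal submodule begins in degree $y_0-y_1=w-\alpha_1+1$.
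\item $c$ is integral and not singular, and $y_0<y_1$. Then $L(c)$ is a submodule of a generalized Verma module.
\end{enumerate}
\end{prop}

\section{The map $\gamma$ and the Casimir operator}
We write symbols as polynomials in $(x,\xi)$ with values in $\Hom(V_1,V_2)$, and we identify them with operators by the normal ordering. This identification commutes with $\g_{-1}\oplus\g_0$. A symbol independent of $x$ is called \emph{constant}. By invariance under translations and dilations, a flat quantization satisfies $Q(P)=P$ for every constant symbol $P$.

For such a $P$, let $\gamma(b)P$ be the value at $x=0$ of the operator $P\circ K_b$. Up to normalization, this is the map $\gamma$ of \cite{MR}. In an orthonormal basis $(b_i)$ of $\C^n$, with derivatives taken in $\xi$, we have
\begin{equation}\label{gamma}
\gamma(b)P=2(E_\xi-w_1)\partial_bP-\langle b,\xi\rangle\Delta P+2\sum_i(\partial_{b_i}P)\circ\rho(b,b_i).
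\end{equation}
We extend $\gamma(b)$ linearly over the polynomials in $x$.

As in \cite{DLO,MR}, the Casimir operator of $\g$ acts on $\S$ by an operator $\Cf$, and on $\D$ by the sum of $\Cf$ and a non-zero multiple of
\[N=\sum_i\gamma(b_i)\,\partial/\partial x_i.\]
On symbols of degree $j$ with values in an $so(n)$-component of highest weight $\eta$, the operator $\Cf$ is the scalar $(j-\delta)(j-\delta+n)+\kappa(\eta)$.

\begin{lem}\label{chain}
Assume that a flat quantization exists.
\begin{enumerate}
\item Let $P$ be a constant symbol of degree $j+1$ on which the Casimir operator of $so(n)$ acts by $\kappa_0$. Then $\gamma(b)P$ has no component on which this operator acts by $\kappa_0+2(j-\delta)+n+1$.
\item Let $A_0,\dots,A_r$ $(r\geq1)$ be eigenvectors of $\Cf$ of distinct degrees, with $NA_0=0$ and $NA_i=\lambda_iA_{i-1}$. If $A_0$ and $A_r$ have the same eigenvalue, then $\lambda_1\cdots\lambda_r=0$.
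\end{enumerate}
\end{lem}
\begin{proof}
The Casimir operator $C$ of $\D$ is conjugate to $\Cf$, hence diagonalizable, and it equals $\Cf$ on constant symbols. If $\Cf P=\chi P$, then $(C-\chi)(\langle b,x\rangle P)$ is a non-zero multiple of $\gamma(b)P$. So $\gamma(b)P$ has no component of eigenvalue $\chi$, which is (1). In (2), if all the $\lambda_i$ were non-zero, $C$ would have a cyclic vector and a repeated eigenvalue on the span of the $A_i$. It would not be diagonalizable.
\end{proof}

\section{Reduction along a null line}
In this section we assume (R1). We write $x=ua_-+va_++\sum z_ie_i$ and consider the following elements of $\g$:
\begin{gather*}
\se=\partial_u,\qquad \sff=-\tfrac12K_{a_+}=-u^2\partial_u-u\,z\cdot\partial_z+\tfrac12|z|^2\partial_v+u(w-H)-z\cdot Y,\\
\sh=[\se,\sff],\qquad R_i=[\sff,\partial_{z_i}]=u\partial_{z_i}-z_i\partial_v+Y_i.
\end{gather*}
Then $(\se,\sh,\sff)$ is the $sl(2)$-triple of the simple root $\theta=\eps_0-\eps_1$. It normalizes the Heisenberg algebra spanned by the $\partial_{z_i}$, the $R_i$ and $\partial_v$.

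\begin{defi}
The pair $(V_1,V_2)$ has \emph{property} (K) if, for every integer $r\geq1$, one has $\sff^{\,r}\cdot P=0$ in $\D$ whenever $P$ is a constant symbol that is killed by the $R_i$ and satisfies $\sh\cdot P=(r-1)P$.
\end{defi}
\begin{prop}\label{flatK}
If a flat quantization exists, then property {\rm(K)} holds.
\end{prop}
\begin{proof}
In the module $\S$, the element $\sff^{\,r}\cdot P$ is killed by $\se$ and by the Heisenberg algebra, so it is constant. It is also homogeneous of degree $r$ in $x$, so it is zero. Now apply $Q$.
\end{proof}

Let $V_1[s]$ be the eigenspace of $\nu_1-H$ in $V_1$, and $V_2[s]$ that of $H-\nu_2$ in $V_2$, for the eigenvalue $s$. The largest eigenvalues are $\ell_1$ and $\ell_2$ respectively. We define two subsets of $\R\times\N$:
\begin{align*}
\Gamma_1&=\{(\sigma,k): Z^k:V_1[\sigma+k]\to V_1[\sigma-k]\text{ is non-zero}\},\\
\Gamma_2&=\{(\sigma,k): Z^k:V_2[\sigma-k]\to V_2[\sigma+k]\text{ is non-zero}\}.
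\end{align*}
\begin{prop}\label{crit}
Property {\rm(K)} holds if and only if all $(\sigma_1,k_1)\in\Gamma_1$ and $(\sigma_2,k_2)\in\Gamma_2$ satisfy the following conditions.
\begin{enumerate}
\item If $k_1=k_2=0$ and $\sigma_1+\sigma_2\geq2$, then $\sigma_1\in\Z$ and $|\sigma_1-\sigma_2|\leq1$.
\item If $k_1+k_2>0$ and $\sigma_1+\sigma_2\geq1$, then $\sigma_1=\sigma_2\in\Z$.
\end{enumerate}
\end{prop}
\begin{proof}
All the operators involved have coefficients independent of $v$. Among such operators $\partial_v$ is central and is not a zero divisor, so we may invert it. We then separate $\sff$ from its oscillator part, as is usual for the Schr\"odinger algebra. Set
\[T=\partial_u+\frac{|\partial_z|^2}{2\partial_v},\qquad R_i^0=u\partial_{z_i}-z_i\partial_v,\qquad G=\exp\Big(-\frac{Y\cdot\partial_z}{\partial_v}\Big),\qquad Z'=-\frac{Z}{2\partial_v}.\]
The exponential is a finite sum. The operators $u$ and $T$ commute with the $R_i^0$ and the $\partial_{z_i}$, and $[T,u]=1$. Expanding $\sum R_i^2$, we find on $\Pol(V)$
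\[\sff-\frac{\sum R_i^2}{2\partial_v}=-u^2T+u\Big(w+\frac n2-1-H-\frac{Y\cdot\partial_z}{\partial_v}\Big)+Z'.\]
Moreover $G^{-1}R_iG=R_i^0$ and $GHG^{-1}=H+Y\cdot\partial_z/\partial_v$.

Let us conjugate by $G$, both in $V_1$ and in $V_2$. This preserves constant coefficients. The constant operators that commute with the $R_i^0$ are the polynomials in $T$ and $\partial_v^{\pm1}$ with coefficients in $\Hom(V_1,V_2)$. On polynomials in $u$, $T$ and $\partial_v^{\pm1}$, the elements $\se$ and $\sff$ act by commutators with $T$ and with
\[-u^2T+u(w+\tfrac n2-1-H)+Z'.\]
For $L\in\Hom(V_1[s_1],V_2[s_2])$, the $\sh$-weight of $LT^j$ is therefore $2j-s_1-s_2$. So (K) says that $\sff^{\,r}\cdot LT^j=0$ whenever $r=2j-s_1-s_2+1\geq1$.

This element is killed by $\se$, so it does not involve $u$. We may thus compute it modulo the operators of the form $uB$, a subspace that is stable under $\sff$. With $T_j=T^j/j!$ and $T_{-1}=0$, we have
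\[\sff\cdot LT_j\equiv(Z'L-LZ')T_j+(j-s_1)LT_{j-1}.\]
It follows that, for every $r$,
\begin{equation}\label{power}
\sff^{\,r}\cdot LT_j\equiv\sum\frac{(-1)^{k_1}r!}{k_1!\,k_2!\,k_3!}\prod_{i=0}^{k_3-1}(j-s_1-k_1-i)\;Z'^{k_2}LZ'^{k_1}T_{j-k_3},
\end{equation}
the sum being over $k_1+k_2+k_3=r$ with $k_3\leq j$. Indeed, with $y=j-s_1-k_1$, the induction step on $r$ is the identity
\[k_1(y+1)+k_2(y-k_3+1)+k_3(y-k_1-k_3+1)=(k_1+k_2+k_3)(y-k_3+1).\]

The terms of (\ref{power}) lie in the distinct spaces $\Hom(V_1[s_1+2k_1],V_2[s_2+2k_2])$, so each must vanish separately. Put $\sigma_i=s_i+k_i$ and $J=j-k_3\in\N$. The product $Z'^{k_2}LZ'^{k_1}$ is non-zero for some $L$ exactly when $(\sigma_i,k_i)\in\Gamma_i$ for $i=1,2$. The relation $r=2j-s_1-s_2+1$ becomes
\[k_3=\sigma_1+\sigma_2-2J-1,\]
and the product in (\ref{power}) is $(J+1-\sigma_1)\cdots(J+k_3-\sigma_1)$. It vanishes if and only if $\sigma_1\in\Z$ and $\min(\sigma_1,\sigma_2)\geq J+1$.

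This condition is strongest for the largest admissible $J$. If $k_1=k_2=0$ we need $k_3\geq1$, so the largest $J+1$ is $\lfloor(\sigma_1+\sigma_2)/2\rfloor$. Otherwise we need $k_3\geq0$, and it is $\lceil(\sigma_1+\sigma_2)/2\rceil$. These two cases give (1) and (2).
\end{proof}

\begin{prop}\label{cand}
If a flat quantization exists, then up to transposition one of the following holds, where $l$ is a positive integer:
\begin{itemize}
\item[(a)] the pair is of type {\rm(E1)};
\item[(b)] $\alpha=0$, $\beta_1\leq\frac12$, $\ell_1=l$ and $\ell_2\in\{l,l+1\}$;
\item[(c)] $\alpha=0$, $\beta_1=1$, $\ell_1=l$ and $\ell_2=l+1$;
\item[(d)] $\alpha=0$, $\beta$ is of massless type, $\beta_1>1$, $\ell_1=1$ and $\ell_2=2$;
\item[(e)] $\alpha_1=\beta_1=\frac12$ and $\ell_1=\ell_2=l\geq2$.
\end{itemize}
Conversely, property {\rm(K)} holds in the cases {\rm(a)--(d)} and for their transposed pairs.
\end{prop}
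\begin{proof}
We apply Proposition \ref{crit} to the pair and to its transposed pair. Condition (1) for $\sigma_i=\ell_i$ shows that $\ell_1,\ell_2$ are positive integers with $|\ell_1-\ell_2|\leq1$.

Suppose that $\alpha$ is not of massless type. By Lemma \ref{Z}, $(\ell_1-1,1)\in\Gamma_1$, and (2) gives $\ell_1=\ell_2+1$. If $\alpha_1>1$, then also $(\ell_1-2,1)\in\Gamma_1$, which together with $(\ell_2,0)$ contradicts (2). Hence $\alpha_1=1$. In the same way, if $\beta$ is not of massless type, then $\ell_2=\ell_1+1$ and $\beta_1=1$.

We may assume that $\ell_2\geq\ell_1=l$. If $\ell_2=l=1$, we get (a). If $\ell_2=l\geq2$, condition (1) excludes $(\sigma_1,\sigma_2)=(l-2,l)$ and $(l,l-2)$. So $\alpha_1,\beta_1\leq\frac12$, and we get (b) or (e) up to transposition. If $\ell_2=l+1$, it excludes $(l-1,l+1)$, so $\alpha=0$. For $l\geq2$ it also excludes $(l,l-2)$, so $\beta_1\leq1$. We get (b), (c) or (d).

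Conversely, (1) is clear in the cases (a)--(d). Condition (2) is void except in case (c), where the only possible element of $\Gamma_2$ with $k>0$ is $(l,1)$, while $\Gamma_1=\{(l,0)\}$. Finally, transposition exchanges $\Gamma_1$ and $\Gamma_2$.
\end{proof}

\section{Obstructions to the existence of a quantization}
\subsection{Integral resonances}
We set $\zeta=\langle a_+,\xi\rangle$. When $\alpha=0$, the last term of (\ref{gamma}) is absent. When $n$ is even, a reflection allows us to assume that $\beta_m\geq0$.
\begin{lem}\label{corner}
Assume that $\alpha=0$ and that a flat quantization exists. If $i\geq2$, $\beta-\eps_i$ is dominant and $j=\delta+\beta_i-i-1$ belongs to $\N$, then $w_1=j$.
\end{lem}
\begin{proof}
Let $V'$ have highest weight $\beta-\eps_i$ and highest weight vector $v'$, and let $\pi:\C^n\otimes V'\to V_2$ be a non-zero $so(n)$-equivariant map. The symbol $P=\zeta^j\pi(\xi\otimes v')$ is a highest weight vector of weight $\beta-\eps_i+j\eps_1$. It is harmonic, because $\pi(a_+\otimes v')$ has a weight higher than $\beta$ and so vanishes. For $b$ of weight $\eps_i$ we get
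\[\gamma(b)P=2(j-w_1)\zeta^j\pi(b\otimes v').\]
Since $\C^n\otimes v'$ generates $\C^n\otimes V'$ under the negative root vectors, $\pi(b\otimes v')$ is a non-zero highest weight vector of $V_2$. Finally,
\[\kappa(\beta+j\eps_1)-\kappa(\beta-\eps_i+j\eps_1)=2\beta_i+n-2i-1=2(j-\delta)+n+1,\]
and Lemma \ref{chain}(1) applies.
\end{proof}

\begin{prop}\label{nec1}
If {\rm(R1)} holds and a flat quantization exists, then the pair is exceptional.
\end{prop}
\begin{proof}
We examine the cases (b)--(e) of Proposition \ref{cand}. In (b), (c) and (d) we have $w_1=l-\frac n2$.

\emph{Case} (b), \emph{$n$ odd.} Suppose that $\delta\geq n$. Then $r=\delta-n+1-\beta_1$ is a positive integer. Let $v_2$ be a highest weight vector of $V_2$ and set $A_j=\langle a_-,x\rangle^j\zeta^jv_2$. Then
\[NA_j=2j^2(j-1-w_1)A_{j-1},\]
and these coefficients are non-zero because $w_1\notin\Z$. The eigenvalues of $\Cf$ on $A_r$ and $A_0$ differ by $2r(r-\delta+n+\beta_1-1)=0$. This contradicts Lemma \ref{chain}(2), so we are in (E2).

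\emph{Case} (b), \emph{$n$ even.} Suppose that $\delta>\frac n2$. If $\beta_1=\frac12$, Lemma \ref{corner} with $i=m$ gives $\nu_2=-\frac12$. Then $\ell_2=l=1$ and $\delta=\frac32$, a contradiction. If $\beta=0$, put $j=\delta-\frac n2-1$ and
\[A_2=z_1^2\,|\xi|^2\zeta^j,\qquad A_1=z_1\langle e_1,\xi\rangle\zeta^j,\qquad A_0=\zeta^j.\]
These are eigenvectors of $\Cf$, and $A_2$ and $A_0$ have the same eigenvalue. We compute
\[NA_2=8(1-l)A_1,\qquad NA_1=2(j-w_1)A_0=2(\ell_2-1)A_0.\]
Hence $l=1$ and $\delta\leq3$. This forces $n=4$ and $\delta=3$, and the transposed pair is (E5).

\emph{Case} (c). Here $\delta=2l$. Let $k$ be the number of non-zero entries of $\beta$. If $2\leq k\leq2l$, Lemma \ref{corner} with $i=k$ gives $l=k-\frac n2\leq0$, which is absurd.

If $k=1$ and $l\geq2$, identify $V_2$ with $\C^n$, and take $j=\delta-2$ and $P=\zeta^j\xi$. Then
\[\gamma(e_1)P=2(j-w_1)\zeta^je_1-2j\langle e_1,\xi\rangle\zeta^{j-1}a_+.\]
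The exterior derivative in $\xi$ is $so(n)$-equivariant, and it maps this symbol to $2j(j-w_1+1)\zeta^{j-1}a_+\wedge e_1$. This is non-zero, since $j-w_1+1=l+\frac n2-1$. By (\ref{hook}), its Casimir eigenvalue exceeds that of $P$ by $n-3=2(j-\delta)+n+1$. This contradicts Lemma \ref{chain}(1).

If $k=l=1$ and $n=3$, the same lemma is contradicted with $j=0$ by the cross product $P=\xi\times e_1$, for which $\gamma(b)P=b\times e_1$. The remaining pairs form (E3).

\emph{Case} (d). Here $n$ is even and $\delta=3-\beta_1$. If $n=4$, Lemma \ref{corner} with $i=2$ gives $w_1=0$, whereas $w_1=-1$. So we are in (E4).

\emph{Case} (e). Here $\delta=2l-1\geq3$ and $\nu_1=l-\frac12$. Denote Clifford multiplication by $b\mapsto\hat b$, with $\hat b^2=|b|^2$, so that $2\rho(b,b')=\langle b,b'\rangle-\hat b'\hat b$. Take $k=3$ if $n$ is even and $V_1$, $V_2$ have opposite chiralities, and $k=2$ otherwise. Set
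\[j=\delta-k,\qquad L=\hat a_+\hat e_1\cdots\hat e_{k-2},\qquad P=\zeta^jL\hat\xi.\]
Since $L\hat a_+=0$, we have $\Delta P=0$ and $\sum(\partial_{b_i}P)\hat b_i=(n+2j)\zeta^jL$. Formula (\ref{gamma}) gives
\[\gamma(e_{k-1})P=(1-2\nu_1)\zeta^jL\hat e_{k-1}\neq0.\]
By (\ref{hook}) with $\mu=j+1$, the Casimir eigenvalue of this symbol exceeds that of $P$ by $n-2k+1=2(j-\delta)+n+1$. So this case does not occur.
\end{proof}

\subsection{Half-integral resonances}
\begin{prop}\label{nec2}
If {\rm(R2)} holds and a flat quantization exists, then up to transposition the pair is of type {\rm(E6)}.
\end{prop}
\begin{proof}
Let $q_0=\sum K_{b_i}^2\in S(\g_1)$. Call a vector a \emph{torsion} vector if it is killed by a power of $q_0$. Since $\mathrm{ad}\,q_0$ is locally nilpotent on $U(\g)$, the torsion vectors of a $\g$-module form a submodule. Submodules of generalized Verma modules have no torsion. Let $c_1$ be the label of $V_1$. By Proposition \ref{odd}, the torsion submodule of $\Pol(V_1)$ is contained in the socle $L(c_1)$, and it can be non-zero only in the cases (1) and (2) of that proposition.

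Set $t=\delta-\frac n2=w_1-\nu_2>0$. We claim that all the polynomials of degree $j<t$ in $\Pol(V_1)$ are torsion vectors. Let $U$ be an irreducible $\g_0$-module of such polynomials, homogeneous of degree $j$. Choose an irreducible $W$ such that $W\otimes U$ contains $V_2$. The label $c$ of $W$ is half-integral, with $y_0=j-t<0$. Let $c'$ be obtained from $c$ by changing the sign of $y_0$, and let $W'$ be the corresponding representation.

By Proposition \ref{odd} there is an injection $\varphi:\M(c)\to\M(c')$. It is a map between free $S(\g_1)$-modules of equal rank. Its determinant is a non-zero homogeneous $so(n)$-invariant, hence a multiple of a power of $q_0$. Tensoring over $S(\g_1)$ with $\Pol(V_1)$, we obtain a $\g_0$-map
\[\varphi_*:W\otimes\Pol(V_1)\to W'\otimes\Pol(V_1),\]
whose kernel lies in the tensor product of $W$ with the torsion submodule.

Now let $\iota:W'\otimes\Pol(V_1)\to V_2$ be any $\g_0$-map. It is given by a $\g_0$-map from $W'$ to the constant symbols, through $(P,f)\mapsto(Pf)(0)$. The latter extends to a $\g$-map $\M(c')\to\S$. This extension kills $\varphi(W)$, because the image is both constant and homogeneous of positive degree in $x$. Composing with $Q$, we see that the extension $\M(c')\to\D$ also kills $\varphi(W)$. The operators $K_b$ on $\Pol(V_2)$ vanish at $x=0$, so evaluation at the origin gives $\iota\circ\varphi_*=0$.

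As $\iota$ is arbitrary, $\varphi_*$ kills the $V_2$-isotypic part of $W\otimes U$, which is non-zero. Thus $U$ meets the torsion submodule, and the claim follows.

The claim also holds for $V_2^\dagger$. So each of $V_1$ and $V_2^\dagger$ falls under case (1) or (2) of Proposition \ref{odd}, and the corresponding maximal submodule begins in degree at least $t$. Since $\ell_1+\ell_2\in\frac12+\Z$, exactly one of the two labels is integral. After transposition it is that of $V_1$. We obtain
\[w_1-\alpha_1\in\N,\quad \nu_2<0,\quad \nu_2+\beta_1\in\Z,\quad t\leq w_1-\alpha_1+1,\quad t\leq-2\nu_2.\]
The last two conditions read $\alpha_1-\nu_2\leq1$ and $w_1\leq-\nu_2$. The solutions are the four triples of (E6).
\end{proof}

\section{Construction of the quantization}
\subsection{Tame weights}
We put $y_2=0$ when $n=3$.
\begin{defi}
A label $c$ is \emph{tame} if one of the following holds:
\begin{itemize}
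\item[(T1)] no label linked to $c$ has a larger $y_0$;
\item[(T2)] $n$ is odd, and $c$ is integral and singular;
\item[(T3)] $c$ is integral and $y_1>y_0>|y_2|$.
\end{itemize}
\end{defi}
\begin{lem}\label{tame}
If the pair is non-resonant, or of one of the types {\rm(E1)--(E4)}, then the labels of all the components of all the $S^j_{V_1,V_2}$ are tame. In the non-resonant case they satisfy {\rm(T1)}.
\end{lem}
\begin{proof}
Condition (T1) holds if $y_0\geq y_1$. It also holds if $y_0=|y_i|$ for some $i\in\{1,\dots,m\}$, since the numbers $|y'_1|,\dots,|y'_m|$ of a label are distinct. If $c$ is not integral, the only other label that can be linked to it has $y_0'=-y_0$, and $c$ must then be half-integral. For even $n$ the difference of the two labels would be $2y_0\eps_0+2y_m\eps_m$, which is not in the root lattice. So a non-integral $c$ satisfies (T1), unless $n$ is odd, $c$ is half-integral and $y_0<0$.

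A component of $S^j_{V_1,V_2}$ with highest weight $\eta$ has
\[y_0=j+\tfrac n2-\delta,\qquad y_0-y_1=j+1-\delta-\eta_1\in1-\ell_1-\ell_2+\N.\]
This settles the non-resonant case.

In the other cases $c$ is integral, and it is tame as soon as $y_0>|y_2|$. Evaluating symbols at a unit vector $\xi$, we see that $\eta$ and $\Hom(V_1,V_2)$ have a common $so(n-1)$-component. The branching rule gives $|\eta_2|\leq\alpha_1+\beta_1$. When $\alpha=0$, it also gives $\eta_i\geq|\beta_{i+1}|$ for $i<m$.

(E1). We have $y_0=j+\frac n2-2+\alpha_1+\beta_1$, which is at least $|y_2|$ if $n\geq4$. If $n=3$, then either $y_0>0$, or $y_0=0$, or $c=(-\frac12\,|\,\frac12)$. The last two are singular.

(E2). Put $y_*=\beta_1+\frac n2-2$. The numbers $|y_2|,\dots,|y_m|$ are $y_*,y_*-1,\dots,y_*-m+2$. If $n$ is even, then $y_0\geq0$, so $y_0$ is one of these numbers or exceeds them all. If $n$ is odd, then $y_0\geq j-y_*-1$. When $|y_0|\leq y_*$, the label is singular. When $y_0=-y_*-1$, we have $j=0$ and $y_1=y_*+1$, and the label is singular again. In the remaining case $y_0>|y_2|$.

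(E3). Let $k>2l$. Then $y_0\geq j+\frac n2-k+1$, and $|y_i|=\frac n2-i+1$ for $2\leq i\leq k-1$. If $j=0$, this also holds for $i=k$. So $y_0$ exceeds $|y_2|$ or equals some $|y_i|$. If $k=l=1$, then $y_0=y_2$ for $j=0$, and $y_0\geq\frac n2-1\geq|y_2|$ for $j\geq1$.

(E4). We have $y_0=j+\frac n2-3+\beta_1$. This equals $|y_3|$ for $j=0$ and is at least $|y_2|$ for $j\geq1$.
\end{proof}

If $c$ satisfies (T3), we set $c^+=(y_1\,|\,y_0,y_2,\dots,y_m)$ and $r=y_1-y_0$, so that $c=c^+-r\theta$. The label $c^+$ is that of a finite-dimensional $\g$-module. In a module $X$ of its linkage class, all the weights lie below the one labelled by $c^+$. We index the weight spaces of $X$ by shifted weights. Then $X_{c^+}$ consists of highest weight vectors of $\sh$-weight $r-1$, and $X_c$ is killed by all the simple root vectors other than $\se$.

\begin{lem}\label{ext}
If $c$ is tame and $Y\in\O$ has no non-zero finite-dimensional quotient, then $\mathrm{Ext}^1_\O(\M(c),Y)=0$. Under {\rm(T1)} or {\rm(T2)}, this holds for every $Y\in\O$.
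\end{lem}
\begin{proof}
Let $0\to Y\to X\to\M(c)\to0$ be exact. We may assume that all three modules lie in the linkage class of $c$. It suffices to lift the generator of $\M(c)$ to a highest weight vector of $X$.

Under (T1), any lift that is a highest weight vector for $\g_0$ is killed by $\g_{-1}$. Under (T2), Proposition \ref{odd} shows that the composition factors of $Y$ have the form $\M(c')=\M(c')^\vee$, so the extension splits.

Assume (T3). If $\se:Y_c\to Y_{c+\theta}$ is onto, any lift in $X_c$ can be corrected so as to be killed by $\se$, and we are done. Otherwise $Y^\vee$ contains a non-zero vector $\psi$ of shifted weight $c+\theta$ with $\sff\psi=0$. Its $\sh$-weight is $1-r$. Hence $\se^{r-1}\psi$ is a non-zero element of $Y^\vee_{c^+}$, and it is killed by $\sff^{\,r}$. All the simple root $sl(2)$'s act finitely on this highest weight vector, so it generates a finite-dimensional submodule of $Y^\vee$. This contradicts the assumption on $Y$.
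\end{proof}

\subsection{The flat quantization}
\begin{prop}\label{flat}
If the pair is non-resonant, or of one of the types {\rm(E1)--(E4)}, then a flat quantization exists.
\end{prop}
\begin{proof}
We have to split the filtration of $\D^k$, or equivalently that of $(\D^k)^\vee$. The subquotients of the latter are sums of modules $\M(c)$ with $c$ tame, those of higher degree being submodules. We consider the component $X$ of $(\D^k)^\vee$ in one linkage class. If no label of type (T3) occurs in it, Lemma \ref{ext} gives the splitting.

Otherwise the only tame labels of the class are $c$ and $c^+$. So $X$ is an extension of copies of $\M(c)$ by copies of $\M(c^+)$. By Proposition \ref{cand}, property (K) holds, and therefore $\sff^{\,r}$ kills $X^\vee_{c^+}$. Dually, $\se^rX_c=0$. On the other hand $X_{c+\theta}=\sff^{\,r-1}X_{c^+}$, and $\se^{r-1}$ is injective on this space. Hence $\se X_c=0$. So $X_c$ consists of highest weight vectors, and the extension splits.
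\end{proof}

\subsection{The curved quantization}
A conformal structure determines a Cartan bundle $\mathcal G\to M$, whose structure group has Lie algebra $\h$, and a normal Cartan connection $\omega$. Both depend naturally on the structure \cite{Kob}. Sections of $V(M)$ are equivariant functions $\mathcal G\to V$. The vector fields $\omega^{-1}(X)$, $X\in\g$, satisfy $[\omega^{-1}(A),\omega^{-1}(X)]=\omega^{-1}([A,X])$ for $A\in\h$.

Following \cite{ES}, let $\bar\g$ be the Lie algebra generated by the vector space $\g$ subject to these relations only. It acts on $C^\infty(\mathcal G)$. We have $\bar\g=\ff\oplus\h$, where $\ff$ is generated by $\g_{-1}$. The kernel of $\bar\g\to\g$ is $\kk=[\ff,\ff]$, on which the eigenvalues of $\euler$ are at most $-2$. We set
\[J(V)=U(\g)\otimes_{U(\h)}V^*,\qquad\bar J(V)=U(\bar\g)\otimes_{U(\h)}V^*\cong U(\ff)\otimes V^*.\]
The module $J(V)$ is the graded dual of $\Pol(V)$. It belongs to the category $\O'$, defined like $\O$ with $\euler$ replaced by $-\euler$. The Chevalley automorphism exchanges $\O$ and $\O'$ and carries $\M(c)$ to $J(V)$. So Lemma \ref{ext} applies to $J(V)$ in $\O'$.

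Fix $k$ and write $\Sigma=S^k_{V_1,V_2}$. If $Q$ is a flat quantization in degree $k$, the bilinear map $(S,f)\mapsto(Q(S)f)(0)$ is an $\h$-invariant element
\[\Xi\in J(\Sigma)\otimes J(V_1)\otimes V_2,\]
of total order $k$ in $\g_{-1}$. Suppose that $\Xi$ lifts to an $\h$-invariant element $\bar\Xi$ of $\bar J(\Sigma)\otimes\bar J(V_1)\otimes V_2$. Let $\bar\Xi$ act on the equivariant functions $S$ and $f$ by iterated invariant differentiation. The result is an equivariant function with values in $V_2$, because $\bar\Xi$ is invariant. The terms of order $k$ in $f$ contain no derivative of $S$, and their symmetrization is the same as for $\Xi$. So this operator in $f$ has principal symbol $S$. It is built from $\omega$ alone, and we obtain a natural and conformally invariant quantization in degree $k$.

\begin{prop}\label{curved}
If the pair is non-resonant, or of one of the types {\rm(E1)--(E4)}, then the lift $\bar\Xi$ exists for every $k$.
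\end{prop}
\begin{proof}
Let $I$ be the augmentation ideal of $U(\kk)$ and put $\mathcal K_i=I^i/I^{i+1}$. The adjoint action of $\kk$ on $\mathcal K_i$ is trivial, so $\mathcal K_i$ is a $\g$-module, and it lies in $\O'$. By the Poincar\'e--Birkhoff--Witt theorem, $\bar J(V)$ is free over $U(\kk)$, and
\[I^i\bar J(V)/I^{i+1}\bar J(V)\cong\mathcal K_i\otimes J(V)\]
as $\g$-modules. So $\bar J(\Sigma)\otimes\bar J(V_1)$ has a decreasing filtration by $\bar\g$-submodules, whose quotients are
\[F_s\otimes J(V_1),\qquad F_s=\bigoplus_{i+i'=s}\mathcal K_i\otimes\mathcal K_{i'}\otimes J(\Sigma).\]
The $s$-th step of the filtration has order at least $2s$. Therefore $\Xi$ lifts in finitely many steps, provided that
\begin{equation}\label{H1}H^1(\h,\g_0;F_s\otimes J(V_1)\otimes V_2)=0\qquad(s\geq1).\end{equation}

We first check that $F_s$ has no non-zero finite-dimensional quotient for $s\geq1$. It is a sum of modules $\mathcal K_i\otimes X$ with $i\geq1$ and $X\in\O'$. A $\g$-map from such a module to a finite-dimensional module $F$ is a $\g$-map $\mathcal K_i\to\Hom(X,F)$. The eigenvalues of $\euler$ on its image are bounded below, because $X\in\O'$. They are also eigenvalues on $\mathcal K_i$, hence negative. So the image is a finite-dimensional $\g$-module on which $\euler$ has only negative eigenvalues. Since $\euler$ has trace zero, the image is zero.

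Next, $J(V_1)\otimes V_2$ is the union of the finite-dimensional $\h$-submodules $W_d$ of elements of order at most $d$. The module $W_d$ is the fibre of $\D^d$ at the origin, so $U(\g)\otimes_{U(\h)}W_d^*$ is the graded dual of $\D^d$. By Proposition \ref{flat}, this dual is isomorphic to $\bigoplus_{j\leq d}J(S^j_{V_1,V_2})$. Shapiro's lemma then gives
\[H^1(\h,\g_0;F_s\otimes W_d)=\mathrm{Ext}^1_{(\h,\g_0)}(W_d^*,F_s)=\bigoplus_{j\leq d}\mathrm{Ext}^1_{\O'}(J(S^j_{V_1,V_2}),F_s).\]
This vanishes by Lemmas \ref{tame} and \ref{ext}. Cohomology commutes with the union over $d$, and (\ref{H1}) follows.
\end{proof}

For the last two families we factor through an invariant operator, a device used for densities in \cite{Sil,Mic}.
\begin{prop}\label{factor}
The pairs {\rm(E5)} and {\rm(E6)} admit a natural and conformally invariant quantization.
\end{prop}
\begin{proof}
Here $V_1$ describes functions, spinors of weight $\frac12$, or densities of conformal weight $1$. Let $\mathsf D:V_1(M)\to W(M)$ be, respectively, the exterior derivative, the twistor operator, or the trace-free Hessian corrected by the Schouten tensor. These classical operators are conformally invariant, of order $r=w_1-\alpha_1+1$. The representation $W$ has data $(w_1-r,\alpha+r\eps_1)$.

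In case (E5), the transposed pair of $(W,V_2)$ is of type (E3) with $k=l=1$. In case (E6), the pair $(W,V_2)$ has the same value of $\ell_1+\ell_2$ as $(V_1,V_2)$, and its shift is $\delta-r\leq\frac n2$. So it is non-resonant. In both cases, Proposition \ref{curved} provides a quantization $Q'$ for $(W,V_2)$.

The solutions of $\mathsf Df=0$ over flat space are polynomials of degree at most $2w_1$. By duality, for $k>2w_1$, multiplication by the symbol of $\mathsf D$ maps $S^{k-r}_{W,V_2}$ onto $S^k_{V_1,V_2}$. Choose a $\g_0$-equivariant right inverse $\tau$ of this map. Then $Q(S)=Q'(\tau S)\circ\mathsf D$ is a quantization in degree $k$.

Degree zero is trivial, so only the degrees $1\leq k\leq2w_1\leq2$ remain, and they occur only in case (E6). The symbols of degree $j\leq2w_1$ have half-integral labels with $y_0=j-2w_1\leq0$. Labels of different degrees are therefore not linked, and $\D^k$ splits. This gives $\Xi$. Choose a $\g_0$-invariant lift $\bar\Xi$. Then $\g_1\bar\Xi$ has total order $k-1\leq1$, and in these orders $\bar J$ and $J$ coincide. So $\g_1\bar\Xi=0$.
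\end{proof}

We can now state the main result.
\begin{thm}\label{main}
Let $n=p+q\geq3$, and let $V_1$, $V_2$ be irreducible tensor or spinor representations with arbitrary real conformal weights. The following are equivalent.
\begin{enumerate}
\item There is a natural and conformally invariant quantization for the operators from $V_1(M)$ to $V_2(M)$.
\item There is an $so(p+1,q+1)$-equivariant quantization for these operators over $\R^{p,q}$.
\item The pair $(V_1,V_2)$ is non-resonant or exceptional.
\end{enumerate}
\end{thm}
\begin{proof}
We saw in Section 2 that (1) implies (2). Propositions \ref{nec1} and \ref{nec2} show that (2) implies (3). Propositions \ref{curved} and \ref{factor}, together with transposition, show that (3) implies (1).
\end{proof}

The representations of $GL(n,\R)$ considered in \cite{MR} are real and are in general reducible under $CO(p,q)$. They are covered by the next statement.
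\begin{cor}\label{real}
Let $V_1$, $V_2$ be real finite-dimensional representations of $CO(p,q)$ on which the dilations act diagonalizably. A conformally invariant quantization, natural under all local diffeomorphisms, exists if and only if every pair of irreducible components of the complexified $\g_0$-modules is non-resonant or exceptional.
\end{cor}
\begin{proof}
A quantization induces a flat one for each pair of components, by restriction and projection. Conversely, add up the quantizations of the pairs of components. Locally, the sum depends on one of the finitely many reductions of the structure group to its identity component. Average over these reductions and take the real part. Both operations preserve principal symbols.
\end{proof}

\begin{cor}
\begin{enumerate}
\item Let $V$ be irreducible. The operators from $V(M)$ to itself admit a natural and conformally invariant quantization if and only if $V$ describes densities or spinors of any weight, or $n$ is even and $V$ is one of the two halves of $\Lambda^{n/2}T^*$.
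\item The operators from $k$-forms to $k'$-forms admit one if and only if $k'<k$ or $k'=k\in\{0,\frac n2,n\}$.
\end{enumerate}
\end{cor}
\begin{proof}
In (1) we have $\ell_1+\ell_2=2\alpha_1$, so the pair is resonant exactly when $\alpha_1\geq1$. It can then be exceptional only through (E1), which forces $\alpha_1=1$ and $w_1=-\frac n2$.

In (2) we have $\ell_1+\ell_2=k'-k+\alpha_1+\beta_1$, where $\alpha_1,\beta_1\in\{0,1\}$. So the pair is resonant exactly when $k'>k$ or $0<k=k'<n$. The only exceptional pairs of components of unweighted forms are those of type (E1) with $k=k'=\frac n2$.
\end{proof}

\subsection{Final remarks}
Every pair that is non-critical in the sense of \cite{MR} admits a quantization, so Corollary \ref{real} contains the main theorem of that paper. It also shows that no further weakening of the hypothesis is possible.

Like that theorem, Theorem \ref{main} concerns all orders at once. A pair outside our list may still be quantized up to some finite order, or on some components of the symbols, as the results of \cite{DLO,Sil,Mic} show for densities. We have not determined the first order at which the quantization fails, and we make no claim of uniqueness.

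\end{document}
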